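\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\def\a{\alpha}
\def\g{\gamma}
\def\d{\delta}
\def\e{\epsilon}
\def\l{\lambda}
\def\s{\sigma}
\def\p{\partial}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\fg{\mathfrak{g}}
\def\fb{\mathfrak{b}}
\def\fh{\mathfrak{h}}
\def\fn{\mathfrak{n}}
\def\cC{\mathcal{C}}
\def\cF{\mathcal{F}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\cP{\mathcal{P}}
\def\cS{\mathcal{S}}
\def\cX{\mathcal{X}}
\def\ba{\mathbf{a}}
\def\ii{\mathrm{i}}
\def\Ad{\operatorname{Ad}}
\def\osc{\mathrm{osc}}

\begin{document}

\title[Isotropic curves and symplectic leaves]{Homotopy classes of isotropic curves and symplectic leaves of Drinfeld--Sokolov brackets}
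\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $\fg$ be a split real simple Lie algebra of rank $r$, with simple roots $\a_i$, Chevalley generators $e_i,f_i,h_i$, and Borel subalgebra $\fb=\fh+\fn$. Put $b=\sum_i f_i$, and fix a complement $V$ of $[b,\fn]$ in $\fb$ that is graded by height. Let $G=KAN$ be the simply connected Lie group of $\fg$, where the Lie algebra of $K$ is generated by the elements $k_i=f_i-e_i$. Then $\cF=G/AN$ is the universal cover of the real flag manifold. Its base point is denoted by $o$.

A smooth curve $\g$ in $\cF$ is called \emph{nondegenerate} if one (hence every) lift $g$ of $\g$ to $G$ satisfies
\begin{equation}\label{nd}
g^{-1}g_x\in \sum_{i=1}^r\R_{>0}f_i+\fb .
\end{equation}
Such a curve has exactly one lift with
$$g^{-1}g_x=b+u,\qquad u(x)\in V.$$
This lift is the \emph{moving frame} of $\g$, and $\Psi(\g)=u$ is the \emph{curvature} of $\g$.

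For $\fg=sl(n,\R)$, nondegenerate curves are the osculating flags of curves $y$ in $S^{n-1}$ with $\det(y,y_x,\ldots,y_x^{(n-1)})>0$. For $\fg=o(n+1,n)$, they are the osculating flags of the isotropic curves in $\R^{n+1,n}$ of Terng and Wu \cite{TW}. The key idea of \cite{TW} is that $\Psi$ identifies curves modulo the group with a cross section of the Drinfeld--Sokolov gauge action, so that a question can be moved from curves to potentials and from one gauge to another. It is used there to study curve flows. Here we apply it to a topological problem.

The space $\cP=C^\infty(\R/\Z,V)$ carries the second Drinfeld--Sokolov bracket \cite{DS}, which defines the classical $W$-algebra of $\fg$. For $u\in\cP$, let $g_u$ solve $g^{-1}g_x=b+u$ with $g_u(0)=1$, and set
$$\g_u=g_uo|_{[0,1]},\qquad \mu(u)=g_u(1)\in G .$$
We call $\mu$ the \emph{monodromy map}. The Hamiltonian directions at $u$ are the vectors $[\p_x+b+u,\xi]\in\cP$ with $\xi$ periodic, and these are the directions in which $\mu(u)$ moves along its conjugacy class. Accordingly, by a \emph{symplectic leaf over} a conjugacy class $\cC$ of $G$ we mean a path component of $\mu^{-1}(\cC)$. In 1990, Ovsienko and Khesin \cite{OK} reduced the classification of leaves in types $A$, $B$ and $C$ to the homotopy classification of nondegenerate curves. To our knowledge, the latter problem has remained open outside type $A$, even for closed curves.

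Our answer is given in terms of the monoid $\cS$ with generators $a_1,\ldots,a_r$ and, for each ordered pair $i\neq j$, the relation
\begin{equation}\label{rel}
\begin{cases}
a_ia_j=a_ja_i, & \text{if $\a_i(h_j)$ is even},\\
a_ia_ja_i=a_j, & \text{if $\a_i(h_j)$ is odd}.
\end{cases}
\end{equation}
Let $Q$ be the centralizer of $\fh$ in $K$, and $m_i=\exp(\pi k_i)\in Q$. Since $\Ad(m_j)k_i=(-1)^{\a_i(h_j)}k_i$, there is a homomorphism
$$\chi:\cS\to Q,\qquad \chi(a_i)=m_i .$$

We obtain the following for all types.
\begin{enumerate}
\item[(a)] For every $g\in G$, the components of $\mu^{-1}(g)$, and the homotopy classes of nondegenerate curves from $o$ to $go$, are in bijection with $\chi^{-1}(q(g))$. Here $q(g)\in Q$ is read off from the Bruhat decomposition of $g$. We compute all fibers of $\chi$.
\item[(b)] The number of leaves whose monodromy is trivial in the adjoint group is as follows ($k\ge1$ in type $A$, and $k\geq 2$ in type $D$):
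$$
\begin{array}{c|c|c|c}
A_{2k},E_6,E_8,G_2 & A_{2k+1},D_{2k+1},E_7,F_4 & D_{2k} & A_1,B_n,C_n\\ \hline
3&5&9&\infty
\end{array}
$$
\item[(c)] The number of leaves over an arbitrary conjugacy class of the adjoint group is uniformly bounded if and only if $\fg$ is not of type $A_1$, $B_n$ or $C_n$. Over loxodromic classes, the leaves are classified by elements of $\cS$ up to cyclic equivalence.
\item[(d)] For $n\geq3$, the space of closed isotropic curves in $\R^{n+1,n}$ modulo $O(n+1,n)$ consists of four components, one for each element of $\pi_1(SO_0(n+1,n))$, together with an infinite sequence of weakly contractible components. The latter are represented by the skew-adjoint operators of period $2\pi$
\begin{equation}\label{Lk}
L_k=\p\,(\p^2+k^2)\prod_{j=1}^{n-1}(\p^2+j^2),\qquad k=n,n+1,\ldots .
\end{equation}
\end{enumerate}

In types $A_1$ and $C_n$, the Maslov index accounts for the entry $\infty$ in (b). In type $B_n$ with $n\geq 3$ the fundamental group is finite, so the infinite sequence in (d) is not detected by the homotopy class of the frame. If skew-adjointness is dropped, then the operators \eqref{Lk} fall into at most three classes. We do not give the exact number of leaves for monodromies that are neither central nor loxodromic; what we prove for these is Theorem \ref{any}.

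The leaves for $sl(2,\R)$ are the coadjoint orbits of the Virasoro algebra (cf. \cite{LP}, \cite{Se}), and those for $sl(3,\R)$ were found by Khesin and B. Shapiro \cite{KS}. In type $A$, results (a) and (b) are due to Little \cite{Li}, B. and M. Shapiro \cite{SS}, \cite{Sh}, and Anisov \cite{An}; for homotopy types in $S^2$ and $S^3$ see \cite{Sa}, \cite{AGS}. For general $\fg$, one class of closed curves, the positive ones, was studied by Fock and Goncharov \cite{FG}. We take from Goulart and Saldanha \cite{GS1}, \cite{GS2} the idea of recording the Bruhat cells met by a curve. The type $A$ cases of Proposition \ref{order}, Lemma \ref{move} and Theorem \ref{main} are in their work. The \emph{group} defined by \eqref{rel} is the fundamental group of the flag manifold \cite{Wi}. The point of (a) is that nondegenerate curves see the monoid with the same presentation.

The plan is as follows. Section \ref{frames} treats moving frames, and section \ref{sing} describes how a nondegenerate curve meets the Bruhat cells. The bijection in (a) is proved in section \ref{words}. In section \ref{monoid} we compute $\cS$ and deduce (b). Results (c) and (d) are proved in sections \ref{leaves} and \ref{iso}.

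\section{Moving frames along nondegenerate curves}\label{frames}

This section reduces the study of $\mu^{-1}(g)$ to that of curves with fixed end points. Spaces of curves have the $C^\infty$ topology, and ``component'' means path component. A \emph{family} is a continuous family with compact parameter space. We write $D$ for a closed disc of any dimension $\geq0$.

\begin{prop}\label{fr}
Let $\g$ be a nondegenerate curve.
\begin{enumerate}
\item[(i)] It has a unique lift $g$ with $g^{-1}g_x=b+u$ and $u(x)\in V$. The value $g(x)$ is a smooth function of a finite jet of $\g$ at $x$.
\item[(ii)] It has a unique lift $k$ to $K$, and $k^{-1}k_x=\sum_i\kappa_ik_i$ with all $\kappa_i>0$.
\end{enumerate}
\end{prop}

\begin{proof}
A unique $A$-valued gauge transformation makes the coefficients of the $f_i$ in \eqref{nd} equal to $1$. By \cite{DS}, each operator $\p_x+b+v$ with $v(x)\in\fb$ is taken to the form $\p_x+b+u$ by a unique $N$-valued gauge transformation, which is a differential polynomial in $v$. This gives (i). Statement (ii) follows from $G=KAN$.
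\end{proof}

We call the $\kappa_i$ the \emph{Frenet curvatures}. One point of $\g$ and the positive functions $\kappa_i$ can be prescribed freely, and they determine $\g$. The same is true of one value of the moving frame and the function $u$.

\begin{lem}\label{steer}
Let $\g^s$ be a family of nondegenerate curves on $[x_1,x_2]$. For $h\in G$ close to $1$ there are nondegenerate curves $\g^{s,h}$, continuous in $(s,h)$, such that $\g^{s,1}=\g^s$, $\g^{s,h}=\g^s$ near $x_1$, and $\g^{s,h}=h\g^s$ near $x_2$. In particular, $\mu$ has a continuous local section through every point of $\cP$.
\end{lem}

\begin{proof}
Let $g$ and $u$ be the moving frame and curvature of $\g^s$. Keep $g(x_1)$ fixed, and vary $u$ by a $V$-valued function $v$ with compact support in $(x_1,x_2)$. Then
$$\d g(x_2)\,g(x_2)^{-1}=\int_{x_1}^{x_2}\Ad(g)v\,dx .$$
We claim that this linear map of $v$ is onto $\fg$. Let $\xi\in\fg^*$ annihilate its image, so that $\xi(\Ad(g)V)\equiv0$. Let $\fg=\oplus\fg_d$ be the grading by height, and suppose $\xi(\Ad(g)Y)\equiv0$ for all $Y\in\fg_{>d}$. Differentiation gives $\xi(\Ad(g)[b+u,Y])\equiv0$. Since $[u,Y]\in\fg_{>d}$, we get $\xi(\Ad(g)[b,Y])\equiv0$. But $\fg_d=[b,\fg_{d+1}]+(V\cap\fg_d)$ for all $d$. Descending induction gives $\xi=0$.

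By compactness, one finite dimensional space of functions $v$ maps onto $\fg$ for all $s$. Apply the inverse function theorem, with parameter $s$, on the orthogonal complement of the kernel in this space.
\end{proof}

Note that the curve $h\g^{s,h^{-1}}$ leads from $h\g^s$ back to $\g^s$.

For $z\in\cF$, let $\cN(z)$ be the space of nondegenerate curves $\g:[0,1]\to\cF$ with $\g(0)=o$ and $\g(1)=z$.

\begin{prop}\label{weq}
For $g\in G$, the map $u\mapsto\g_u$ is a weak homotopy equivalence from $\mu^{-1}(g)$ to $\cN(go)$.
\end{prop}

\begin{proof}
The map is an embedding by Proposition \ref{fr}. Let $\g^s$, $s\in D$, be a family in $\cN(go)$ such that $\g^s=\g_{u^s}$ with $u^s\in\mu^{-1}(g)$ for $s\in\p D$. We must deform it into the image, relative to $\p D$.

Extend $u^s$ to a map $D\to\cP$. Let $\d_0^s$ and $\d_1^s$ be the curves of curvature $u^s$ whose moving frames are $1$ at $x=0$ and $g$ at $x=1$ respectively. Let $\beta$ be a cut-off function equal to $1$ near $0$ and to $0$ for $x\geq\e$. For $0\le t\le1$, consider the curve that starts at $o$ and has Frenet curvatures
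$$(1-t\beta)\,\kappa_i(\g^s)+t\beta\,\kappa_i(\d_0^s).$$
For $x\geq\e$ it equals $h(s,t)\g^s$, and $h(s,t)\to1$ uniformly as $\e\to0$. For small $\e$, Lemma \ref{steer} leads it back to $\g^s$ on $[\frac14,\frac13]$. Make the same change at $x=1$, using $\d_1^s$.

We obtain a homotopy in $\cN(go)$ that is constant on $\p D$. For $t=1$ the curves agree with $\d_0^s$ and $\d_1^s$ near the ends. Hence their curvatures are smooth periodic functions with monodromy $g$.
\end{proof}

\section{Singular points of nondegenerate curves}\label{sing}

Here we determine the local behavior of a nondegenerate curve relative to the Bruhat decomposition.

Let $W$ be the Weyl group, $s_i$ the simple reflections, and $w_0$ the longest element. Let $\dot W$ be the normalizer of $\fh$ in $K$, so that $\dot W/Q=W$. The $N$-orbits in $\cF$ are called \emph{cells}. They are the sets $N\dot wo$, one for each $\dot w\in\dot W$. We say that $N\dot wo$ and its points have \emph{type} $\s=w^{-1}w_0$. We use the following standard facts.
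\begin{enumerate}
\item[(B1)] A cell of type $\s$ has codimension equal to the length of $\s$. A closed connected subgroup of $N$ acts simply transitively on it, so it is contractible. For open cells this subgroup is $N$.
\item[(B2)] $A$ preserves each cell, and $Q$ permutes the cells of each type simply transitively.
\item[(B3)] If $s_i$ occurs in a reduced word of $\s$, then each point of type $\s$ is a limit of points of type $s_i$.
\end{enumerate}
We call $x$ a \emph{singular point} of $\g$ if $\g(x)$ does not lie in an open cell.

\begin{lem}[cf. \cite{Fr}]\label{miura}
If a nondegenerate curve $\g$ lies in the cell $N\dot wo$, then $w=w_0$. In this case the lift $g=n(x)\dot w$ with $n(x)\in N$ satisfies
$$g^{-1}g_x=\sum_ic_if_i,\qquad c_i>0 .$$
\end{lem}

\begin{proof}
A lift $g=n(x)\dot w$ has $g^{-1}g_x\in\Ad(\dot w^{-1})\fn$. So \eqref{nd} forces $w\a_i<0$ for all $i$, and $w=w_0$. Then $g^{-1}g_x$ is a sum of negative root vectors, and \eqref{nd} gives the formula.
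\end{proof}

We call the $c_i$ the \emph{Miura curvatures}. They are arbitrary positive functions, and they determine a curve in a given open cell up to translation by a unique element of $N$.

Let $v_i$ be a highest weight vector in the representation with fundamental highest weight $\omega_i$. Let $\Delta_i(g)$ be the coefficient of the lowest weight vector in $gv_i$. For a lift $g$ of $\g$, put
$$\tau_i(x)=\Delta_i(g(x)).$$
A change of lift, or a translation of $\g$ by an element of $QAN$, multiplies $\tau_i$ by a function without zeros.

\begin{prop}\label{order}
If $\g$ is nondegenerate and $\g(x_0)$ has type $\s$, then the order of vanishing of $\tau_i$ at $x_0$ is the height $d_i$ of $\omega_i-\s\omega_i$.
\end{prop}

\begin{proof}
Take $x_0=0$. After a translation by $AN$, there is a lift with $g(0)=\dot w$ and $g^{-1}g_x\in b+\fb$. Up to a constant, $\tau_i$ is the coefficient of the extremal weight $\s\omega_i$ in $\dot w^{-1}g(x)v_i$. The $d$-th derivative of this vector at $0$ is $b^dv_i$ plus vectors of weights $\omega_i-\beta$ with $\beta$ of height less than $d$. Therefore
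$$\tau_i(x)=\Delta_i(\dot w\exp b)\,x^{d_i}+O(x^{d_i+1}).$$
The elements $\exp(xb)$ with $x>0$ are conjugate under $A$. So the nondegenerate curve $\dot w\exp(xb)o$, $x>0$, stays in one cell. This cell is open by Lemma \ref{miura}, and hence $\Delta_i(\dot w\exp b)\neq0$.
\end{proof}

In particular, $\tau_i(x_0)=0$ if and only if $s_i$ occurs in $\s$. At a point of type $s_i$, only $\tau_i$ vanishes, and its zero is simple.

\begin{cor}\label{isol}\
\begin{enumerate}
\item[(i)] Given $\g$ and $x_0$, there is $\e>0$ such that $\g$ has no singular point with $0<|x-x_0|\leq\e$. The same $\e$ works for all nearby curves that have the same type at $x_0$.
\item[(ii)] For each cell $E$ there are open cells $E^-$ and $E^+$ such that every nondegenerate curve with $\g(x_0)\in E$ lies in $E^-$ just before $x_0$ and in $E^+$ just after $x_0$.
\item[(iii)] Given an open cell $C$ and $\s\in W$, there is exactly one cell $E$ of type $\s$ with $E^-=C$.
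\end{enumerate}
\end{cor}

\begin{proof}
Statement (i) follows from Proposition \ref{order} and Taylor's formula. The curves on a fixed interval with $\g(x_0)\in E$ form a connected space by Proposition \ref{fr}(ii), so (i) implies (ii). Since $(qE)^-=qE^-$ for $q\in Q$, (iii) follows from (B2).
\end{proof}

\begin{defn}
Fix $\dot w_0\in\dot W$ by $\{o\}^+=N\dot w_0o$, and label the open cells by $C_q=N\dot w_0q\,o$, $q\in Q$. For $g\in G$, define $q(g)\in Q$ by $(Ngo)^-=C_{q(g)}$. Equivalently, for small $\e>0$,
$$\exp(\e b)\in N\dot w_0AN,\qquad g\exp(-\e b)\in N\dot w_0\,q(g)AN .$$
\end{defn}

\begin{lem}\label{wall}
If $E$ has type $s_i$ and $E^-=C_q$, then $E^+=C_{qm_i}$. The elements $m_i$ generate $Q$.
\end{lem}

\begin{proof}
Along $\dot w_0q\exp(xk_i)$, $0\le x\le\pi$, the function $\Delta_i$ is a nonzero multiple of $\cos x$, and the other $\Delta_j$ are nonzero constants. Replace $k_i$ by $k_i+\e\sum_jk_j$. For small $\e>0$ we get a nondegenerate curve from $C_q$ to $C_{qm_i}$ with exactly one singular point, of type $s_i$. This proves the first statement.

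Nondegenerate curves cross a cell $E$ of codimension one transversally, so $E^\pm$ are the only open cells adjacent to $E$. The union of the cells of codimension at most one is connected. This proves the second statement.
\end{proof}

\section{Homotopy classes of nondegenerate curves}\label{words}

We now attach an element of $\cS$ to each nondegenerate curve, and show that it is a complete homotopy invariant.

A nondegenerate curve on a compact interval is \emph{generic} if its interior singular points, in increasing order, have types $s_{i_1},\ldots,s_{i_m}$. Its \emph{word} is then $a_{i_1}\cdots a_{i_m}$. Genericity and the word are preserved by small perturbations that keep the types of the end points.

\begin{lem}\label{move}
Let $\g^s$, $s\in\R$, be nondegenerate curves depending smoothly on $s$. Suppose $(x,s)\mapsto\g^s(x)$ meets a cell of type $s_js_i$, $i\ne j$, transversally at $(0,0)$. Then for small $s\neq0$ the curve $\g^s$ is generic on a fixed interval about $0$. Its words for $s<0$ and for $s>0$ are the two sides of the relation \eqref{rel}, in some order.
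\end{lem}

\begin{proof}
Put $\s=s_js_i$ and $p=-\a_i(h_j)$. Then
$$\omega_j-\s\omega_j=\a_j,\qquad \omega_i-\s\omega_i=s_j\a_i=\a_i+p\a_j,$$
and $\s$ fixes the other fundamental weights. Let $f_\a$ be a root vector of weight $-\a<0$. At the point $\dot w$ of the cell, the derivative of $\Delta_j$ along $f_\a$ is nonzero exactly for $\a=\a_j$. That of $\Delta_i$ is nonzero exactly for $\a=s_j\a_i$; note that $f_\a v_i\neq0$ for this root, since $(\omega_i,\a)>0$. So $\Delta_i$ and $\Delta_j$ are local equations of the cell, with independent differentials. By transversality, $d\tau_i$ and $d\tau_j$ are independent at $(0,0)$.

By Proposition \ref{order}, $\tau_j(x,0)$ and $\tau_i(x,0)$ vanish to orders $1$ and $p+1$. The zero set of $\tau_j$ is therefore a graph $x=\xi(s)=O(s)$. If $p=0$, then the zero set of $\tau_i$ is another such graph, and the two cross transversally. So $a_ia_j$ and $a_ja_i$ are exchanged.

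If $p>0$, then $\p_s\tau_i\neq0$, and the zero set of $\tau_i$ is a graph
$$s=Cx^{p+1}+O(x^{p+2}),\qquad C\neq0 .$$
On this graph $|x|$ is much larger than $|\xi(s)|$. For even $p$, the function $\tau_i(\cdot,s)$ has one zero, which changes from one side of $\xi(s)$ to the other when $s$ changes sign. For odd $p$, it has no zero for one sign of $s$, and one zero on each side of $\xi(s)$ for the other sign.
\end{proof}

Let $\g$ be any nondegenerate curve on $[x_1,x_2]$. Choose an interval $I$ inside $(x_1,x_2)$ whose interior contains all interior singular points. Choose a closed ball $U$ about $1\in G$ whose elements keep the two end points of $\g|_I$ in open cells. Since $G$ is transitive on $\cF$, Sard's theorem shows that $h\g|_I$ is transverse to all cells, hence generic, for almost all $h\in U$. Let $[\g]\in\cS$ be the class of the word of any generic $h\g|_I$ with $h\in U$.

\begin{prop}\label{inv}
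The class $[\g]$ is well defined. It is locally constant on the space of curves whose end points have given types.
\end{prop}

\begin{proof}
Let $h_0\g|_I$ and $h_1\g|_I$ be generic, and join $h_0$ to $h_1$ by a smooth path $h_s$ in $U$. For almost all $h$ near $1$, the map $(x,s)\mapsto hh_s\g(x)$ is transverse to all cells, and the words at $s=0,1$ are unchanged. This map meets the cells of codimension two at finitely many points, and it misses those of higher codimension. By Lemma \ref{move}, the word changes only by the relations \eqref{rel}. Independence of $I$ and $U$ follows by taking $h_0$ near $1$. By Corollary \ref{isol}(i), the same $I$, $U$ and $h_0$ serve for all nearby curves with the same end types.
\end{proof}

The class $[\g]$ is unchanged under translation by $QAN$. It is multiplicative when a curve is cut at a nonsingular point.

The next proposition says that, modulo $N$, the pieces of a curve near its singular points can be chosen independently.

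\begin{prop}\label{paste}
Let $0=x_0<\cdots<x_{m+1}=1$, and let $E_0,\ldots,E_{m+1}$ be cells with $E_{l-1}^+=E_l^-$. For $s\in D$, let $\d_l^s$ be families of nondegenerate curves defined near $x_l$, with $\d_l^s(x_l)\in E_l$. Then there is a family of nondegenerate curves $\g^s$ on $[0,1]$, nonsingular away from the $x_l$, such that
$$\g^s=n_l(s)\d_l^s\quad\text{near }x_l,$$
where $n_l:D\to N$ is continuous and $n_0=1$.

Suppose that for $s\in\p D$ the $\d_l^s$ are the restrictions of a given family on $[0,1]$ that is nonsingular away from the $x_l$. Then $\g^s$ can be chosen to extend that family, with $n_l=1$ on $\p D$.
\end{prop}

\begin{proof}
Choose a small $\e$ so that all $\d_l^s$ are nonsingular for $0<|x-x_l|\leq3\e$. On the set where all $|x-x_l|\geq\e$, choose families of positive functions $\bar c_i^s$. In the relative case, let them extend the given Miura curvatures on $\p D$; this is possible by convexity. With a partition of unity in $x$, form positive functions $c_i^s$ that equal the Miura curvatures of $\d_l^s$ for $0<|x-x_l|\le2\e$ and equal $\bar c_i^s$ where all $|x-x_l|\geq3\e$.

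Start with $\g^s=\d_0^s$ near $x_0$, and continue in $E_0^+$ with Miura curvatures $c_i^s$. Just before $x_1$, the curves $\g^s$ and $\d_1^s$ lie in the same open cell and have the same Miura curvatures. So $\g^s=n_1(s)\d_1^s$ there, for a unique $n_1(s)\in N$. Use this formula to continue across $x_1$, and repeat. In the relative case, the construction reproduces the given curves on $\p D$.
\end{proof}

\begin{thm}\label{main}
Let $g\in G$.
\begin{enumerate}
\item[(i)] The set of generic curves in $\cN(go)$ with word $\ba$ is nonempty if and only if $\chi(\ba)=q(g)$. It is then weakly contractible.
\item[(ii)] The maps $u\mapsto\g_u\mapsto[\g_u]$ induce bijections
$$\pi_0(\mu^{-1}(g))\cong\pi_0(\cN(go))\cong\chi^{-1}(q(g)).$$
\end{enumerate}
\end{thm}

\begin{proof}
Fix points $0<x_1<\cdots<x_m<1$ and types $\s_1,\ldots,\s_m\neq1$. Let $\mathcal A$ be the set of curves in $\cN(go)$ that have exactly these interior singular points and types. Put $E_0=\{o\}$ and $E_{m+1}=Ngo$. By Corollary \ref{isol}(iii), there are unique cells $E_l$ of type $\s_l$ with $E_l^-=E_{l-1}^+$ for $1\le l\le m$. Every curve in $\mathcal A$ passes through them. So $\mathcal A$ is empty unless
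\begin{equation}\label{match}
E_m^+=C_{q(g)} .
\end{equation}

We claim that $\mathcal A$ is nonempty and weakly contractible when \eqref{match} holds. Let a family in $\mathcal A$ be given on $\p D$, which is empty if $D$ is a point. Its values at $x_l$ extend over $D$ within the contractible set $E_l$, and its Frenet curvatures extend by convexity. This gives families $\d_l^s$. Proposition \ref{paste} now extends the given family to curves $\g^s$ with $\g^s(0)=o$ and $\g^s(1)\in Ngo$. By (B1), $\g^s(1)=n(s)go$ with $n:D\to N$ continuous and $n=1$ on $\p D$. Since $N$ fixes $o$, the curves $n(s)^{-1}\g^s$ lie in $\mathcal A$. The claim follows.

(i) If the $\s_l$ are the simple reflections given by $\ba$, then \eqref{match} reads $\chi(\ba)=q(g)$ by Lemma \ref{wall}. In a family of generic curves with word $\ba$, the singular points $x_l(s)$ are continuous in $s$. Choose diffeomorphisms $\phi_s$ of $[0,1]$, continuous in $s$ and equal to the identity near the ends, with $\phi_s(x_l)=x_l(s)$. Reparametrization by $(1-t)\,\mathrm{id}+t\phi_s$ deforms the family into $\mathcal A$. So (i) follows from the claim.

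(ii) The first bijection is Proposition \ref{weq}. Let $\g\in\cN(go)$, and let $I$ be as in the definition of $[\g]$. Lemma \ref{steer} gives curves $\g^h\in\cN(go)$, continuous in $h$ near $1$, with $\g^1=\g$, with $\g^h=h\g$ on $I$, and with $\g^h=\g$ near the ends. They have no interior singular points outside $I$. So every component contains a generic curve. By (i) and Proposition \ref{inv}, the map $\g\mapsto[\g]$ sends $\pi_0(\cN(go))$ onto $\chi^{-1}(q(g))$.

Generic curves with the same word lie in one component, by (i). It remains to connect two words $\ba'$ and $\ba''$ with image $q(g)$ that differ by one application of the relation for $(i,j)$. In the sequence of types given by $\ba'$, replace the letters involved by the single type $s_js_i$.

A nondegenerate curve $\g$ through a cell $E$ of this type is not tangent to $E$, because $\tau_j$ has a simple zero. So Lemma \ref{move} applies to $\exp(sY)\g$ for a suitable $Y\in\fg$. In particular, each side of the relation is the word of an arc from $E^-$ to $E^+$. Hence the new sequence of types satisfies \eqref{match}, and by the claim it is realized by some $\g\in\cN(go)$. The path $s\mapsto\g^{\exp(sY)}$, with $|s|$ small, joins a curve with word $\ba'$ to one with word $\ba''$.
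\end{proof}

\section{The structure of the monoid}\label{monoid}

In rank one, $\cS$ is free on one generator and $\chi$ is injective. In this section we take $r\geq2$, compute the fibers of $\chi$, and prove (b).

The image of $G$ in the simply connected complex group has fundamental group $\Z$ in type $C_n$ (including $B_2=C_2$), and $\Z/2$ in all other types. The image of $Q$ there is $(\Z/2)^r$, and the images of the $m_i$ form a basis. So $Q$ is infinite in type $C_n$, and $|Q|=2^{r+1}$ otherwise.

Let $J$ index the short simple roots in types $B_n$, $C_n$, $F_4$, and let $J=\emptyset$ in types $A$, $D$, $E$, $G_2$. Let $\Theta$ be the complement of $J$. Then
\begin{equation}\label{even}
\a_i(h_j)\text{ is even for all }i\in\Theta,\ j\in J .
\end{equation}
So if one side of a relation \eqref{rel} contains a letter from $\Theta$, then so does the other. It follows that
$$\cS=\cS_J\sqcup\cS^{\osc},$$
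where $\cS^{\osc}$ is the ideal of words containing a letter from $\Theta$, and $\cS_J$ is the monoid of type $A_{|J|}$ on the letters from $J$. Here $\cS_\emptyset=\{1\}$. Put $Q_J=\chi(\cS_J)$.

\begin{defn}
A nondegenerate curve is \emph{oscillatory} if $\tau_i$ has an interior zero for some $i\in\Theta$. A potential $u\in\cP$ is oscillatory if $\g_u$ is.
\end{defn}

\begin{prop}\label{osc}
A curve $\g$ is oscillatory if and only if $[\g]\in\cS^{\osc}$. This is an open condition on $\g$, with no restriction on the end points.
\end{prop}

\begin{proof}
If $\g$ is not oscillatory, then neither is $h\g|_I$ for $h$ near $1$. Conversely, let $\tau_i(x_0)=0$ with $i\in\Theta$. By (B3), $h\g(x_0)$ has type $s_i$ for some $h$ arbitrarily close to $1$. This simple zero of $\tau_i$ persists when $h$ is perturbed to make the curve generic. So $[\g]\in\cS^{\osc}$. For openness, apply Proposition \ref{inv} to $\g|_I$, whose end points lie in open cells.
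\end{proof}

\begin{thm}\label{struct}\
\begin{enumerate}
\item[(i)] If $\fg$ is not of type $C_n$, then $\chi$ maps $\cS^{\osc}$ bijectively onto $Q$.
\item[(ii)] In type $C_n$, with $\a_n$ long, $Q=\langle m_n\rangle\times Q_J$ and $m_n$ has infinite order. Let $\nu:Q\to\Z$ be the exponent of $m_n$. Then $\chi$ maps $\cS^{\osc}$ bijectively onto $\{\nu>0\}$.
\item[(iii)] $Q_J\cong(\Z/2)^{J}$. If $|J|=1$, then $\cS_J$ is free on one generator. If $|J|\geq2$, then $\cS_J$ has three elements over $1$ and two over every other element of $Q_J$.
\end{enumerate}
\end{thm}

\begin{proof}
First let $J=\emptyset$. For adjacent nodes we have both $a_ia_ja_i=a_j$ and $a_ja_ia_j=a_i$. Hence
$$a_i^2=a_i(a_ja_ia_j)=(a_ia_ja_i)a_j=a_j^2 .$$
So all the squares equal one central element $\zeta$. Moreover,
$$a_i=a_j(a_ja_ia_j)a_j=\zeta^2a_i,\qquad a_ja_i=(a_ia_ja_i)a_i=\zeta a_ia_j .$$
Letters that are not adjacent commute. Thus each nonempty word equals
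\begin{equation}\label{nf}
\zeta^da_1^{\e_1}\cdots a_r^{\e_r},\qquad d\in\{1,2\},\quad \e_i\in\{0,1\},
\end{equation}
and $|\cS^{\osc}|\leq2^{r+1}$. The $m_i$ generate the finite group $Q$, so the ideal $\cS^{\osc}$ maps onto $Q$. Since $|Q|=2^{r+1}$, this proves (i) for $J=\emptyset$.

Now let $J\neq\emptyset$. Then $\Theta$ and $J$ are chains of type $A$, joined by a double edge from some $i\in\Theta$ to some $j\in J$. By \eqref{even}, letters from $\Theta$ commute with letters from $J$. Since $\a_j(h_i)=-1$, we have $a_ia_j^2=a_i$. In particular $m_j^2=1$.

By the first case (or trivially, for a chain with one node), each word in $J$ equals a power of $a_j^2$ times $\prod_{l\in J}a_l^{\e_l}$, and each nonempty word in $\Theta$ is a multiple of $a_i$. So each element of $\cS^{\osc}$ has the form
$$\ba\prod_{l\in J}a_l^{\e_l},\qquad \e_l\in\{0,1\},$$
with $\ba$ a nonempty word in $\Theta$. We also see that the $m_l$, $l\in J$, are commuting involutions. They are independent, so $Q_J\cong(\Z/2)^J$.

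If $|\Theta|\geq2$, then \eqref{nf} gives $|\cS^{\osc}|\leq2^{r+1}$, and (i) follows as before. If $|\Theta|=1$, then $\fg$ has type $C_n$. The infinite abelian group $Q$ is generated by $m_n$ and $Q_J$, and $\ba=a_n^k$ with $k>0$. This gives (ii).

Finally, let $|J|\geq2$. By the first case, $\cS_J\setminus\{1\}$ is a group of order $2^{|J|+1}$, and it maps onto $Q_J$. This gives (iii).
\end{proof}

Theorems \ref{main} and \ref{struct} complete the proof of (a):

\begin{cor}\label{table}
Let $g\in G$ and $q=q(g)$. The number of components of $\mu^{-1}(g)$, and of $\cN(go)$, is given by the following table.
$$
\begin{array}{l|c|c|c}
 & q=1 & q\in Q_J\setminus\{1\} & q\notin Q_J\\ \hline
A_r,\,D_r,\,E_r,\,G_2 & 2 & \text{--} & 1\\
F_4 & 4 & 3 & 1\\
B_n\ (n\geq3) & \infty & \infty & 1\\
C_n\ (n\geq3) & 3 & 2 & 1\text{ or }0\\
B_2=C_2 & \infty & \infty & 1\text{ or }0
\end{array}
$$
In the last two rows, the final entry is $1$ if $\nu(q)>0$ and $0$ if $\nu(q)<0$.
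\end{cor}

Let $Z\subset Q$ be the center of $G$. Then $\cP_0=\mu^{-1}(Z)$ is the set of potentials whose monodromy is trivial in the adjoint group. Its components are symplectic leaves.

\begin{cor}\label{closed}
The map $u\mapsto[\g_u]$ induces a bijection $\pi_0(\cP_0)\cong\chi^{-1}(Z)$. The number of components is as stated in (b).
\end{cor}

\begin{proof}
Complete $b$ to a principal $sl_2$-triple $(e,h,b)$ with $h\in\fh$. The element $z_0=\exp(\pi(b-e))$ is central, because $\fg$ is a sum of odd dimensional $sl_2$-modules. The Weyl element of this $sl_2$ represents $w_0$. So the nondegenerate curve $\exp(x(b-e))o$ has no singular point for $0<x<\pi$. Hence $q(z_0)=1$, and $q(zz_0)=z$ for all $z\in Z$. Theorem \ref{main} now gives the bijection.

In type $C_n$, and also in rank one, all even powers of the last generator lie in $\chi^{-1}(Z)$, and they are distinct. In the other types $|Z|=2^{d+1}$, where $d$ is the corank of the Cartan matrix modulo $2$. We have $d=0$ for $A_{2k}$, $E_6$, $E_8$, $F_4$, $G_2$; $d=1$ for $A_{2k+1}$, $B_n$, $D_{2k+1}$, $E_7$; and $d=2$ for $D_{2k}$. The ideal $\cS^{\osc}$ contributes $|Z|$ components.

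If $J=\emptyset$, then $\cS_J$ contributes one more component. In type $F_4$ we have $Z\cap Q_J=\{1\}$, so it contributes three. In type $B_n$, all $\a_i(h_n)$ are even, so $m_n\in Z$ and all powers of $a_n$ contribute.
\end{proof}

\begin{eg}{\bf Self-adjoint operators of order $2n$}

For $\fg=sp(2n,\R)$, $\cP$ is the space of monic self-adjoint operators of order $2n$ with periodic coefficients \cite{DS}. The invariant $\nu$ counts the zeros of $\tau_n$ on a generic curve. Both $z_0$ and $\prod_{j\text{ odd}}m_j$ map to $-I$ in $Sp(2n,\R)$. So we obtain the following.
\begin{enumerate}
\item[(i)] The operators with all solutions antiperiodic form one component for each $\nu=2,4,\ldots$. For $\nu=0$ they form three components if $n\geq3$, and infinitely many if $n=2$.
\item[(ii)] The operators with all solutions periodic form one component for each $\nu>0$ with $\nu\equiv n\pmod 2$. If $n$ is even, then $\nu=0$ also occurs, with two components if $n\geq4$ and infinitely many if $n=2$.
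\end{enumerate}
\end{eg}

\begin{rem}
The proper subsets $\Theta$ that occur here, in types $B_n$, $C_n$ and $F_4$, are those for which a split group has a $\Theta$-positive structure in the sense of Guichard and Wienhard \cite{GW}. The components coming from $\cS_J\setminus\{1\}$ can thus be compared with the exotic components of character varieties of surface groups (cf. \cite{Co}). The proofs above do not use positivity.
\end{rem}

\section{Symplectic leaves with nontrivial monodromy}\label{leaves}

To prove (c), we pass from the fibers of $\mu$ to conjugacy classes.

\begin{lem}\label{lift}
Let $Y\subset G$ be path connected. Suppose a relatively open set $U\subset\mu^{-1}(Y)$ meets every fiber over $Y$ in a nonempty path connected set. Then $U$ is path connected.
\end{lem}

\begin{proof}
By Lemma \ref{steer}, a path in $Y$ can be cut into finitely many pieces that lift to $U$. Join the ends of consecutive lifts inside the fibers.
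\end{proof}

\begin{thm}\label{any}
Suppose $\fg$ is not of type $A_1$ or $C_n$.
\begin{enumerate}
\item[(i)] Over each conjugacy class of $G$ there is exactly one leaf that contains an oscillatory potential.
\item[(ii)] If $\fg$ is not of type $B_n$ either, then the number of leaves over a conjugacy class is bounded by a constant that depends only on $\fg$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) The oscillatory potentials form an open set by Proposition \ref{osc}. By Theorems \ref{main} and \ref{struct}(i), this set meets each fiber of $\mu$ in exactly one component. Apply Lemma \ref{lift}.

(ii) The intersections of conjugacy classes with Bruhat double cosets in the adjoint group form a semialgebraic family. So their numbers of components are uniformly bounded (cf. \cite[Section 9.3]{BCR}). Since $G$ is a finite cover of the adjoint group, each conjugacy class of $G$ is a union of boundedly many path connected sets $Y$ such that $Yo$ lies in one cell. The class $[\g_u]$ is locally constant on $\mu^{-1}(Y)$, and it takes at most four values by Corollary \ref{table}. Each level set is path connected by Lemma \ref{lift}.
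\end{proof}

In case (ii) the center $Z$ is finite, so there is also a uniform bound over conjugacy classes of the adjoint group. Corollary \ref{closed} shows that there is no such bound in types $A_1$, $B_n$ and $C_n$.

An element of $G$ is \emph{loxodromic} if it is conjugate to $q\exp H$ with $q\in Q$ and $H\in\fh$ regular. Such elements form an open set. \emph{Cyclic equivalence} on $\cS$ is the equivalence relation generated by $\ba'\ba''\sim\ba''\ba'$.

\begin{thm}\label{lox}
Let $\fg$ be of any type, and let $\cC$ be the conjugacy class of a loxodromic element $q\exp H$. The leaves over $\cC$ are in bijection with the cyclic equivalence classes of those $\ba\in\cS$ for which $\chi(\ba)$ is conjugate to $q$ in $Q$.
\end{thm}

\begin{proof}
Put $g_0=\dot w_0\,q\exp(H)\,\dot w_0^{-1}\in QA$. Let $\cX$ be the space of nondegenerate curves on $\R$ with $\g(x+1)=g_0\g(x)$. If $g$ is the moving frame of $\g\in\cX$, then $\mu(\Psi(\g))=g(0)^{-1}g_0g(0)$. So $\Psi:\cX\to\mu^{-1}(\cC)$ is a principal bundle whose group is the centralizer $Z(g_0)$. Hence the leaves over $\cC$ are the $Z(g_0)$-orbits in $\pi_0(\cX)$. Since $H$ is regular, $Z(g_0)\subset QA$.

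For $\g\in\cX$, choose a nonsingular point $x_0$ and put $\ba=[\g|_{[x_0,x_0+1]}]$. The cyclic class of $\ba$ does not depend on $x_0$. It is locally constant and $Z(g_0)$-invariant, so it is an invariant of the leaf. If $\g(x_0)\in C_p$, then $\g(x_0+1)\in C_{qp}$. So $\chi(\ba)=p^{-1}qp$ by Lemma \ref{wall}.

Let $\cX_p=\{\g\in\cX\mid\g(0)\in C_p\}$. We claim that $\g\mapsto[\g|_{[0,1]}]$ is a bijection from $\pi_0(\cX_p)$ to $\chi^{-1}(p^{-1}qp)$. Repeat the proof of Theorem \ref{main} with $E_0=C_p$ and $E_{m+1}=C_{qp}$. The reparametrizations and the curves $\g^h$ used there change nothing near the ends. So only the use of Proposition \ref{paste} has to be adapted.

Take $\d_0^s$ on a two-sided neighborhood of $0$, and put $\d_{m+1}^s(x)=g_0\d_0^s(x-1)$. The resulting curve extends smoothly to $\R$, with
$$\g^s(x+1)=n_{m+1}(s)\,g_0\,\g^s(x).$$
Since $\Ad(g_0)$ has no eigenvalue $1$ on $\fn$, the map $n\mapsto n^{-1}g_0ng_0^{-1}$ is a diffeomorphism of $N$. Let $n(s)$ be the preimage of $n_{m+1}(s)$. Then $n(s)\g^s\in\cX_p$, and $n=1$ on $\p D$. This proves the claim.

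If $p^{-1}qp=p'^{-1}qp'$, then $\dot w_0p'p^{-1}\dot w_0^{-1}$ lies in $Z(g_0)$ and maps $\cX_p$ to $\cX_{p'}$. So each $\ba$ with $\chi(\ba)$ conjugate to $q$ determines one leaf. A shift of the parameter moves any curve of $\cX$ into some $\cX_p$, so all leaves arise in this way. A shift also changes a generic curve with word $\ba'\ba''$ into one with word $\ba''\ba'$. Hence cyclically equivalent elements determine the same leaf.
\end{proof}

\begin{eg}{\bf Loxodromic leaves}

Cyclic equivalence preserves $\cS_J$ and $\cS^{\osc}$. When $\cS^{\osc}\cong Q$, it is conjugacy on $\cS^{\osc}$. So in types $A_r$ $(r\geq2)$, $D_r$, $E_r$ and $G_2$, there are two leaves over $q\exp H$ if $q=1$, and one otherwise. In type $B_n$ with $n\geq3$, there are infinitely many if $q\in\{1,m_n\}$, and one otherwise.
\end{eg}

\section{Closed isotropic curves in $\R^{n+1,n}$}\label{iso}

We end with the proof of (d). Let $n\geq2$ and $\fg=o(n+1,n)$. The length of the period plays no role above, and we now take it to be $2\pi$.

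We recall the setting of \cite{TW}. The form on $\R^{n+1,n}$ is antidiagonal with alternating signs, and
$$b=\sum_{i=1}^{2n}e_{i+1,i},\qquad V=\bigoplus_{i=1}^n\R\beta_i,\qquad \beta_i=e_{n+1-i,n+i}+e_{n+2-i,n+1+i}.$$
A curve $y$ in $\R^{n+1,n}$ is isotropic if $y,\ldots,y_x^{(2n)}$ are independent and $y,\ldots,y_x^{(n-1)}$ span an isotropic subspace. Let $\cM_{n+1,n}(S^1)$ be the space of $2\pi$-periodic isotropic curves with $\langle y_x^{(n)},y_x^{(n)}\rangle=1$. By \cite[Section 2]{TW}, these curves are exactly the first columns of the periodic $O(n+1,n)$-valued solutions of $g^{-1}g_x=b+u$ with $u(x)\in V$, and $g$ is determined by the curve. Therefore
$$\cM_{n+1,n}(S^1)/O(n+1,n)\cong\cP_0 .$$
The potential $u=\sum u_i\beta_i$ corresponds to the skew-adjoint operator
$$\p^{2n+1}-\sum_{i=1}^n\left(\p^{n+1-i}u_i\p^{n-i}+\p^{n-i}u_i\p^{n+1-i}\right).$$
For constant $u$, this is the characteristic polynomial of $b+u$ evaluated at $\p$.

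\begin{prop}\label{model}
For each integer $k\geq n$, the potential of the operator \eqref{Lk} lies in $\cP_0$, and its curve is generic with word $a_n^{k-n}$.
\end{prop}

\begin{proof}
Replace $k$ by a real parameter $\rho\geq n$, and let $X=b+u$ be the corresponding constant matrix. Its eigenvalues are $\ii\l$, where $\ii=\sqrt{-1}$ and
$$\l\in\Lambda=\{0,\pm1,\ldots,\pm(n-1),\pm\rho\}.$$
They are distinct, so $e^{2\pi X}=I$ when $\rho$ is an integer.

Put $P(t)=\prod_{\l\in\Lambda}(t-\l)$, and let $v$ be the first basis vector. The function $\langle v,e^{xX}v\rangle$ vanishes to order $2n$ at $0$, so it is a nonzero multiple of $\sum_\l e^{\ii\l x}/P'(\l)$. For $m\leq n$, the lower left $m\times m$ minor of $e^{xX}$ is, up to sign, the Hankel determinant of the derivatives of this function. Up to a constant, this minor is $\tau_m$ if $m<n$, and $\tau_n^2$ if $m=n$. Hence $\tau_m(x)=0$ if and only if the bilinear form
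$$H_x(\xi,\eta)=\sum_{\l\in\Lambda}\frac{e^{\ii\l x}}{P'(\l)}\,\xi(\l)\eta(\l)$$
is degenerate on the complex polynomials of degree less than $m$.

\smallskip
\emph{Step 1: the point $x=\pi$.} Put $c_\l=|P'(\l)|^{-1}$ and $\phi=(\rho-n)\pi$. We have $P'(\pm\rho)>0$, and $P'(j)$ has sign $(-1)^{n-j}$ for $|j|<n$. On polynomials of degree less than $n$, the form $H_0$ vanishes. Adding it to $(-1)^nH_\pi$ gives
\begin{equation}\label{Hpi}
(-1)^nH_\pi(\xi,\eta)=2\sum_{j}c_j\,\xi(j)\eta(j)+c_\rho\sum_\pm(1+e^{\pm\ii\phi})\,\xi(\pm\rho)\eta(\pm\rho),
\end{equation}
where $j$ runs over the $n-1$ integers $2-n,4-n,\ldots,n-2$.

For $\eta=\bar\xi$, each term has nonnegative real part. If $\xi\ne0$ has degree less than $n-1$, then the first sum is positive. So $\tau_m(\pi)\neq0$ for $m<n$. If $e^{\ii\phi}\neq-1$, then the real part is positive for all $\xi\neq0$ of degree less than $n$. If $e^{\ii\phi}=-1$, then \eqref{Hpi} has rank $n-1$. Thus $\tau_n(\pi)=0$ if and only if $e^{\ii\phi}=-1$.

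\smallskip
\emph{Step 2: the zeros of $\tau_m$ for $m<n$.} With $e$ as in the proof of Corollary \ref{closed}, the curve $\exp(x(b-e/4))o$ has no singular point in $(0,2\pi)$. The eigenvalues of $b-e/4$ are $\ii j$, $|j|\le n$. So this curve is an $N$-translate of the curve for $\rho=n$.

Consider the set of $\rho\geq n$ for which $\tau_1,\ldots,\tau_{n-1}$ have no zero in $(0,\pi]$. It contains $n$. It is open by Corollary \ref{isol}(i). Its complement is open by Step 1 and Proposition \ref{osc}. So it is all of $[n,\infty)$. In particular, all zeros of $\tau_n$ in $(0,\pi]$ have type $s_n$ and are simple.

\smallskip
\emph{Step 3: the zeros of $\tau_n$.} As $\rho$ increases, a zero can enter or leave $(0,\pi)$ only through $x=\pi$, and only at $\rho=n+2l+1$ with $l=0,1,\ldots$. We show that all these crossings have the same direction.

Let $R\in\fg$ act by $\pm\ii$ on the $\pm\ii\rho$ eigenspaces of $X$ and by $0$ on the others. Put
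$$T(x,\psi)=\Delta_n(\exp(\psi R)\exp(xX)).$$
Step 1 applies to this translated curve, with $\phi=(\rho-n)\pi+\psi$. In the spin representation, $R$ has eigenvalues $\pm\ii/2$. So $T$ is a linear combination of $\cos(\phi/2)$ and $\sin(\phi/2)$. Hence
$$T(\pi,\psi)=F_1(\rho)\cos(\phi/2),\qquad T_x(\pi,\psi)=(-1)^lF_2(\rho)\ \text{ at }\ \phi=(2l+1)\pi,$$
with $F_1$ and $F_2$ smooth. By Step 1, $F_1$ never vanishes. Neither does $F_2$, because the singular point at $\pi$ has type $s_n$. Now set $\psi=0$. At $\rho=n+2l+1$, the zero of $\tau_n$ passes through $\pi$ with velocity
$$\frac{dx}{d\rho}=\frac{\pi F_1(\rho)}{2F_2(\rho)},$$
whose sign does not depend on $l$. At the first crossing there is no zero in $(0,\pi)$ that could leave. So one zero enters at each crossing.

For $\rho=k$, the forms $H_{2\pi-x}$ and $H_x$ are complex conjugate. So the zeros of each $\tau_m$ are symmetric about $\pi$. Thus $\tau_1,\ldots,\tau_{n-1}$ have no zero in $(0,2\pi)$, and $\tau_n$ has exactly $k-n$.
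\end{proof}

\begin{thm}\label{isothm}
Let $n\geq2$. The components of $\cM_{n+1,n}(S^1)/O(n+1,n)$ are the following.
\begin{enumerate}
\item[(i)] For each $k\geq n$ there is one component that contains $L_k$. It consists of the curves for which $\tau_1,\ldots,\tau_{n-1}$ have no zero in $(0,2\pi)$ and $\tau_n$ has exactly $k-n$ zeros there. It is weakly contractible.
\item[(ii)] All other curves are oscillatory. Two of them lie in the same component if and only if their frames $g_u$ are homotopic loops in $SO_0(n+1,n)$. There are four such components if $n\geq3$, and infinitely many if $n=2$.
\end{enumerate}
\end{thm}

\begin{proof}
By Corollary \ref{closed}, the components correspond to the elements of
$$\chi^{-1}(Z)=\{a_n^l\mid l\geq0\}\sqcup\left(\cS^{\osc}\cap\chi^{-1}(Z)\right).$$
A curve of class $a_n^l$ is not oscillatory, by Proposition \ref{osc}. So all its interior singular points have type $s_n$. Since $\cS_J$ is free, there are exactly $l$ of them. Thus the corresponding component of $\cN(go)$ is the set of generic curves with word $a_n^l$. Statement (i) now follows from Theorem \ref{main}(i) and Propositions \ref{weq} and \ref{model}.

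The center $Z$ is the fundamental group of $SO_0(n+1,n)$, and $\mu(u)\in Z$ is the class of the loop $g_u$. This group is $\Z/2\times\Z/2$ if $n\geq3$, and $\Z/2\times\Z$ if $n=2$. So (ii) follows from Theorem \ref{struct}(i) and (ii).
\end{proof}

\end{document}
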